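\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bo}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Doubly Connected V-States for General Kernels: A Short Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hmidi, Xue and Xue on the bifurcation of doubly connected V-states from an annulus, for active scalar equations with completely monotone kernels. The bifurcation is carried out among continuous curves, and the spectral information comes from two convexity inequalities. No special functions, multiplier theorems or numerical computations are needed, and the boundaries obtained are of class $C^{1,1}$.
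\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathbf{D}\subset\RR^2\simeq\mathbb{C}$ be a domain invariant under rotations about the origin. This paper is concerned with the active scalar equation
\begin{equation}\label{eq:ASE}
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad
\psi(t,\bx)=\int_{\mathbf{D}}K(\bx,\by)\,\omega(t,\by)\,\dd\by,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and $K(\bx,\by)=K_0(|\bx-\by|)+K_1(\bx,\by)$. The hypotheses on the kernel are those of \cite{HXX1,HXX2}.
\begin{enumerate}[label=$(\mathbf{A}\arabic*)$,ref=$\mathbf{A}\arabic*$]
\item\label{A1} \emph{Complete monotonicity}: $-K_0'(t)=\int_0^\infty e^{-tx}\,\dd\mu(x)$ for $t>0$, where $\mu$ is a nonzero nonnegative measure on $[0,\infty)$.
\item\label{A2} \emph{Integrability}: $\int_0^1|K_0(t)|\,t^{-\alpha+\alpha^2}\dd t<\infty$ for some $\alpha\in(0,1)$.
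\item\label{A3} \emph{Regularity}: $K_1\in C^4_{\mathrm{loc}}(\mathbf{D}^2)$.
\item\label{A4} \emph{Symmetry}: $K_1(\bx,\by)=K_1(\by,\bx)=K_1(\overline{\bx},\overline{\by})=K_1(e^{i\theta}\bx,e^{i\theta}\by)$ for all $\theta\in\RR$.
\end{enumerate}
They cover the Euler equation, the generalized surface quasi-geostrophic (gSQG) equation with exponent in $(0,1)$ and the quasi-geostrophic shallow-water (QGSW) equation, in the plane or in a disc.

A \emph{V-state} with angular velocity $\Omega$ is a solution of the form $\omega(t,\cdot)=\mathbf{1}_{e^{i\Omega t}D}$. It is \emph{$m$-fold symmetric} when $e^{2\pi i/m}D=D$. For the Euler equation, branches of V-states issuing from the unit disc $\DD$ were found by Burbea \cite{Bur}, whose argument was completed by Hmidi, Mateu and Verdera \cite{HMV}. Branches issuing from an annulus were first obtained one model at a time: by de la Hoz, Hmidi, Mateu and Verdera \cite{HHMV} for the planar Euler equation, by de la Hoz, Hassainia, Hmidi and Mateu \cite{HHHM} in a disc, by de la Hoz, Hassainia and Hmidi \cite{HHH} for gSQG, and by Roulley \cite{Rou} for QGSW. Hmidi, Xue and Xue then treated the whole class \eqref{A1}--\eqref{A4}, near discs in \cite{HXX1} and near annuli in \cite{HXX2}. Recent expositions of the simply connected theory, set in H\"older spaces, can be found in \cite{Gar,Hmi}.

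To state the result of \cite{HXX2}, let $\mathcal{S}_{\max}$ be the set of $b\in(0,1)$ such that $\DD\setminus\overline{b\DD}\subset\subset\mathbf{D}$. The stream function of this annulus is a radial function $\psi_{\bo}(|\bx|)$, and we put
\[
V_b^1[\bo]\triangleq\frac{\psi_{\bo}'(b)}{b},\qquad V_b^2[\bo]\triangleq\psi_{\bo}'(1),\qquad
\mathcal{S}\triangleq\big\{b\in\mathcal{S}_{\max}:\ V_b^1[\bo]\neq V_b^2[\bo]\big\}.
\]
For $n\geqslant1$ and $\rho\in\{b,1\}$, consider the Fourier coefficients
\begin{align*}
\lambda_{n,\rho}&\triangleq\int_0^{2\pi}K_0\big(2\rho\sin\tfrac\eta2\big)\cos(n\eta)\,\dd\eta,
&p_{n,\rho}&\triangleq\int_0^{2\pi}K_1(\rho,\rho e^{i\eta})\cos(n\eta)\,\dd\eta,\\
\widetilde\lambda_{n,b}&\triangleq\int_0^{2\pi}K_0\big(|1-be^{i\eta}|\big)\cos(n\eta)\,\dd\eta,
&\widetilde p_{n,b}&\triangleq\int_0^{2\pi}K_1(b,e^{i\eta})\cos(n\eta)\,\dd\eta.
\end{align*}
The $n$-th mode of the linearized problem is governed by the matrix
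\[
\mathbf{M}_n\triangleq\begin{pmatrix}A_{n,b}&-E_{n,b}\\E_{n,b}&B_{n,b}\end{pmatrix},\qquad
\begin{aligned}
A_{n,b}&\triangleq-V_b^1[\bo]+\lambda_{n,b}+p_{n,b},\\
B_{n,b}&\triangleq-V_b^2[\bo]-\lambda_{n,1}-p_{n,1},\\
E_{n,b}&\triangleq\widetilde\lambda_{n,b}+\widetilde p_{n,b},
\end{aligned}
\]
whose eigenvalues are\footnote{References to \cite{HXX2} follow its arXiv version. Our $B_{n,b}$ is the one derived in Section 2.3 there; the introduction of that paper prints $p_{n,1}$ with the opposite sign.}
\begin{equation}\label{eq:Omega}
\Omega^\pm_{n,b}=\frac{A_{n,b}+B_{n,b}\pm\sqrt{\mathbf{\Delta}_{n,b}}}{2},\qquad
\mathbf{\Delta}_{n,b}\triangleq(A_{n,b}-B_{n,b})^2-4E_{n,b}^2.
\end{equation}

The following is \cite[Theorem 1]{HXX2}, with the boundary regularity raised from $C^{2-\alpha}$ to $C^{1,1}$.

\begin{theorem}\label{thm:main}
Assume \eqref{A1}--\eqref{A4}. For each $b\in\mathcal{S}$ there is $m_0$ such that, for every $m\geqslant m_0$, the numbers $\Omega^\pm_{m,b}$ are real and distinct, and at each of them a curve of $m$-fold symmetric doubly connected V-states of \eqref{eq:ASE} bifurcates from $\mathbf{1}_{\DD\setminus\overline{b\DD}}$. Their boundaries are of class $C^{1,1}$, and they vary continuously in $C^{2-\alpha}$ along the curve.

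Moreover, when $K_1\equiv0$, the set $\mathcal{S}_{\max}\setminus\mathcal{S}$ is at most countable.
\end{theorem}

\begin{remark}
For the existence statement, our proof uses only that $K_0\in C^2(0,\infty)\cap L^1(0,1)$ with $K_0'<0\leqslant K_0''$, and that $K_1$ is of class $C^2$ and satisfies \eqref{A4}. Complete monotonicity enters only in the countability statement.
\end{remark}

We keep the outline of \cite{HXX2}: the polar parametrization, the Crandall--Rabinowitz theorem, the treatment of $E_{n,b}$ and $p_{n,\rho}$ as errors for large $n$, and, for countability, analyticity in $b$ combined with a test at $b=\frac12$. The three hard steps of that outline are done differently.

The first is the choice of spaces. In \cite{HXX2} the boundary equation is differentiated in the angle and viewed as a map from $C^{2-\alpha}$ to $C^{1-\alpha}$. Its smoothness rests on the singular integral estimates of \cite{HXX1}, and the range of its linearization is found with a Mikhlin-type theorem. We leave the equation undifferentiated and pose it for continuous curves. Smoothness is then a matter of dominated convergence, and the linearization is an invertible operator plus a compact one. Regularity is proved afterwards, for solutions only, by the classical method of difference quotients. Viewing the boundary as a level set of the relative stream function is a familiar idea for the Euler equation \cite{HMW,WZZ}; in particular, Huang, Tong and Zheng \cite{HTZ} use it to construct V-states with corners as fixed points among continuous polar graphs.

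The second is the simplicity of the eigenvalue. In \cite{HXX2} it comes from the monotonicity of $n\mapsto\Omega^\pm_{n,b}$, which depends on the bounds for a universal function obtained in \cite{HXX1} through a differential equation and the Hankel transform. However, the mode $m$ has to be compared only with its multiples. The integration by parts behind P\'olya's convexity criterion \cite{Pol} reduces this comparison to the inequality $|\sin lx|\leqslant l|\sin x|$.

The third is the test at $b=\frac12$. In \cite[Lemma 4]{HXX2} the required sign is read, on a bounded interval, from a computer plot. We derive it from a tangent line inequality and the bound $\pi<\frac{16}{5}$.

Section \ref{sec:eq} sets up the boundary equation and linearizes it. Section \ref{sec:spec} contains the two convexity arguments. In Section \ref{sec:proof} we prove the regularity of solutions and Theorem \ref{thm:main}. Apart from textbook analysis, the only result we quote is the Crandall--Rabinowitz theorem, which is stated in the Appendix.

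\section{Boundary equation for continuous curves and linearization}\label{sec:eq}

In this section we write the V-state condition as an equation between continuous functions and compute its derivative.

Throughout the paper, $k\triangleq-K_0'$. By \eqref{A1}, $k$ is positive, nonincreasing and convex. By \eqref{A2}, $K_0$ is integrable near $0$, so Tonelli's theorem gives
\begin{equation}\label{eq:kappa}
\kappa(\varepsilon)\triangleq\int_0^\varepsilon t\,k(t)\,\dd t=\int_0^\varepsilon\big(K_0(t)-K_0(\varepsilon)\big)\,\dd t<\infty,\qquad\varepsilon>0.
\end{equation}
Hence $K_0(|\cdot|)\in W^{1,1}_{\mathrm{loc}}(\RR^2)$ and, as $\varepsilon\to0$,
\begin{equation}\label{eq:limits}
\kappa(\varepsilon)\to0,\qquad \varepsilon^2k(\varepsilon)\leqslant2\kappa(\varepsilon)\to0,\qquad
\varepsilon K_0(\varepsilon)=\int_0^\varepsilon K_0(t)\,\dd t-\kappa(\varepsilon)\to0.
\end{equation}

\subsection{Boundary equation}
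Fix $b\in\mathcal{S}_{\max}$ and let $\rho_1=b$, $\rho_2=1$, $I_j=\rho_j^2/2$. We use the coordinates $\bx(I,\theta)\triangleq\sqrt{2I}\,e^{i\theta}$, $\theta\in\TT=\RR/2\pi\mathbb{Z}$, in which the area element is $\dd I\,\dd\theta$. Choose $0<\varepsilon_0<\min\{I_1,\frac{I_2-I_1}{2}\}$ so small that, with $\mathcal{I}\triangleq[I_1-\varepsilon_0,I_2+\varepsilon_0]$, the compact annulus $\mathcal{A}\triangleq\bx(\mathcal{I}\times\TT)$ lies in $\mathbf{D}$. Since $|\rho-\rho'e^{i\eta}|^2=(\rho-\rho')^2+4\rho\rho'\sin^2\frac\eta2$, there is $c_0>0$ such that
\begin{equation}\label{eq:chord}
|\bx(I,\theta)-\bx(J,\theta+\eta)|\geqslant c_0\big(|I-J|+|\eta|\big),\qquad I,J\in\mathcal{I},\quad|\eta|\leqslant\pi.
\end{equation}

Let $\|\cdot\|$ be the supremum norm and $\mathbf{B}$ the ball $\{\|\br\|<\varepsilon_0\}$ of $C(\TT)^2$. To $\br=(r_1,r_2)\in\mathbf{B}$ we attach the two disjoint curves $z_j(\theta)\triangleq\bx(I_j+r_j(\theta),\theta)$, the domain $D_\br$ between them, and the functions
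\[
\psi_\br(\bx)\triangleq\int_{D_\br}K(\bx,\by)\,\dd\by,\qquad
N_j[\br]\triangleq\psi_\br(z_j),\qquad
V_b^j[\br]\triangleq\frac{\nabla\psi_\br(z_j)\cdot z_j}{|z_j|^2}.
\]
The convolution of a $W^{1,1}_{\mathrm{loc}}$ function with $\mathbf{1}_{D_\br}$ is of class $C^1$. Therefore $\psi_\br\in C^1(\mathbf{D})$, and $\nabla\psi_\br$ is bounded on $\mathcal{A}$ uniformly in $\br$. Note that $V_b^j[\br]$ is the value of $\partial_I[\psi_\br(\bx(I,\theta))]$ on the $j$-th curve.

Suppose for a moment that $\br$ is of class $C^1$. In the frame rotating at speed $\Omega$, the velocity is $\nabla^\perp(\psi_\br+\frac\Omega2|\bx|^2)$, and $D_\br$ is a V-state exactly when this field is tangent to $\partial D_\br$. This means that
\begin{equation}\label{eq:V}
\Omega\,r_j+N_j[\br]\quad\text{is constant on }\TT,\qquad j=1,2.
\end{equation}
Also, the Gauss--Green formula for $W^{1,1}$ functions gives, with $\mathbf{n}$ the outer unit normal,
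\begin{equation}\label{eq:GG}
\nabla\psi_\br(\bx)=-\int_{\partial D_\br}K_0(|\bx-\by|)\,\mathbf{n}(\by)\,\dd\sigma(\by)+\int_{D_\br}\nabla_\bx K_1(\bx,\by)\,\dd\by,\qquad\bx\in\mathcal{A}.
\end{equation}
Equation \eqref{eq:V} makes sense for every $\br\in\mathbf{B}$, and we shall solve it there.

\subsection{Linearization}

\begin{lemma}\label{lem:C1}
The maps $V_b^j:\mathbf{B}\to C(\TT)$ are continuous. The maps $N_j:\mathbf{B}\to C(\TT)$ are of class $C^1$, and
\begin{equation}\label{eq:DN}
N_j'[\br]\bh(\theta)=V_b^j[\br](\theta)\,h_j(\theta)+\sum_{\nu=1}^2(-1)^\nu\int_{-\pi}^{\pi}K\big(z_j(\theta),z_\nu(\theta+\eta)\big)\,h_\nu(\theta+\eta)\,\dd\eta.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:C1}]
For $0<|\eta|\leqslant\pi$, define $H_\eta\in C^1(\mathcal{I}^3)$ by
\[
H_\eta(I,P,Q)\triangleq\int_P^QK\big(\bx(I,0),\bx(J,\eta)\big)\,\dd J.
\]
By rotation invariance,
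\begin{equation}\label{eq:psiH}
\psi_\br(\bx(I,\theta))=\int_{-\pi}^{\pi}H_\eta\big(I,\,I_1+r_1(\theta+\eta),\,I_2+r_2(\theta+\eta)\big)\,\dd\eta,
\end{equation}
and $N_j[\br](\theta)$ is obtained by taking $I=I_j+r_j(\theta)$. Consider the integrable function $g(\eta)\triangleq1+|K_0(c_0|\eta|)|$. By \eqref{eq:chord} and the monotonicity of $K_0$ and $k$, we have $|H_\eta|+|\partial_PH_\eta|+|\partial_QH_\eta|\leqslant Cg(\eta)$ and
\[
|\partial_IH_\eta|\leqslant C+C\int_0^{|\mathcal{I}|}k\big(c_0(s+|\eta|)\big)\,\dd s\leqslant Cg(\eta).
\]
Let $\varpi_\eta$ be the modulus of continuity of $\nabla H_\eta$ on the cube $\mathcal{I}^3$, equipped with the maximum norm. As $\varpi_\eta\leqslant Cg(\eta)$, dominated convergence shows that $\varpi(s)\triangleq\int_{-\pi}^\pi\varpi_\eta(s)\,\dd\eta\to0$ when $s\to0$.

Denote by $T[\br]\bh$ the right-hand side of \eqref{eq:DN}. By \eqref{eq:psiH},
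\[
T[\br]\bh(\theta)=\int_{-\pi}^\pi\nabla H_\eta\cdot\big(h_j(\theta),h_1(\theta+\eta),h_2(\theta+\eta)\big)\,\dd\eta,\qquad
V_b^j[\br](\theta)=\int_{-\pi}^\pi\partial_IH_\eta\,\dd\eta,
\]
where $H_\eta$ has the same arguments as in $N_j[\br](\theta)$. These integrals are continuous in $\theta$, again by dominated convergence. For $\br,\br+\bh\in\mathbf{B}$, the mean value theorem yields
\[
\big\|N_j[\br+\bh]-N_j[\br]-T[\br]\bh\big\|\leqslant C\varpi(\|\bh\|)\,\|\bh\|.
\]
Finally, both $\|V_b^j[\br+\bh]-V_b^j[\br]\|$ and the operator norm of $T[\br+\bh]-T[\br]$ are at most $C\varpi(\|\bh\|)$.
\end{proof}

At $\br=\bo$, the functions $N_j[\bo]$ and $V_b^j[\bo]$ are constant, and the kernels in \eqref{eq:DN} become $K(\rho_j,\rho_\nu e^{i\eta})$. These are integrable, and by \eqref{A4} they are even in $\eta$ and symmetric in $(j,\nu)$. Writing $N=(N_1,N_2)$, we thus obtain
\begin{equation}\label{eq:symbol}
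N'[\bo]\big(\bv\cos(n\theta)\big)=-\mathbf{M}_n\bv\cos(n\theta),\qquad\bv\in\RR^2,\quad n\geqslant1.
\end{equation}

\section{Spectral study by convexity}\label{sec:spec}

We first separate the eigenvalues of $\mathbf{M}_m$ from those of $\mathbf{M}_{2m},\mathbf{M}_{3m},\dots$ when $m$ is large. We then turn to the condition $V_b^1[\bo]\neq V_b^2[\bo]$ for convolution kernels.

\subsection{A mode and its multiples}

\begin{lemma}\label{lem:gap}
For $\rho\in\{b,1\}$ and all integers $m,l\geqslant2$,
\[
\lambda_{m,\rho}-\lambda_{lm,\rho}\geqslant\frac{\rho\,k(2\rho)}{m^2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
On $(0,2\pi)$, the function $f(\eta)\triangleq K_0(2\rho\sin\frac\eta2)$ satisfies
\[
f''(\eta)=\rho^2\cos^2\tfrac\eta2\;K_0''\big(2\rho\sin\tfrac\eta2\big)+\tfrac\rho2\sin\tfrac\eta2\;k\big(2\rho\sin\tfrac\eta2\big)\geqslant\tfrac\rho2\,k(2\rho)\sin^2\tfrac\eta2.
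\]
Let $q_n(\eta)\triangleq n^{-2}(1-\cos n\eta)=2n^{-2}\sin^2\frac{n\eta}{2}$. It vanishes to second order at $0$ and $2\pi$, so $fq_n'$ and $f'q_n$ tend to zero there by \eqref{eq:limits}. Two integrations by parts give
\[
\lambda_{n,\rho}=\int_0^{2\pi}f\,q_n''\,\dd\eta=\int_0^{2\pi}f''\,q_n\,\dd\eta.
\]
Now $q_{lm}\leqslant q_m$, because $|\sin lx|\leqslant l|\sin x|$. Since $\int_0^{2\pi}q_n\sin^2\frac\eta2\,\dd\eta=\pi n^{-2}$ for $n\geqslant2$, we conclude that
\[
\lambda_{m,\rho}-\lambda_{lm,\rho}=\int_0^{2\pi}f''\,(q_m-q_{lm})\,\dd\eta\geqslant\frac{\pi}{2}\Big(1-\frac1{l^2}\Big)\frac{\rho\,k(2\rho)}{m^2}\geqslant\frac{\rho\,k(2\rho)}{m^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:spec}
Let $b\in\mathcal{S}$. For all sufficiently large $m$ we have $\mathbf{\Delta}_{m,b}>0$, and each $\Omega_*\in\{\Omega^+_{m,b},\Omega^-_{m,b}\}$ satisfies
\begin{equation}\label{eq:nonres}
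\Omega_*\notin\big\{-V_b^1[\bo],-V_b^2[\bo]\big\}\cup\big\{\Omega^\pm_{lm,b}:\ l\geqslant2\big\}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
By the Riemann--Lebesgue lemma, $\lambda_{n,\rho}\to0$ as $n\to\infty$. The numbers $p_{n,\rho}$ and $E_{n,b}$ are Fourier coefficients of $C^2$ functions, so they are $o(n^{-2})$. Thus $\mathbf{\Delta}_{n,b}\to(V_b^1[\bo]-V_b^2[\bo])^2>0$. For large $n$, the root $\sqrt{\mathbf{\Delta}_{n,b}}$ differs from $|A_{n,b}-B_{n,b}|$ by at most $2|E_{n,b}|$, and the eigenvalues \eqref{eq:Omega} can be relabelled as
\[
\Omega_n^{(1)}=-V_b^1[\bo]+\lambda_{n,b}+o(n^{-2}),\qquad
\Omega_n^{(2)}=-V_b^2[\bo]-\lambda_{n,1}+o(n^{-2}).
\]
Consequently, there is $c>0$ such that, for all large $m$,
\[
\big|\Omega_m^{(j)}-\Omega_{lm}^{(\nu)}\big|\geqslant c\,m^{-2},\qquad j,\nu\in\{1,2\},\quad l\geqslant2.
\]
Indeed, for $j=\nu$ this follows from Lemma \ref{lem:gap}, and for $j\neq\nu$ the two sequences have different limits. Letting $l\to\infty$, we also get $|\Omega_m^{(j)}+V_b^\nu[\bo]|\geqslant c\,m^{-2}$.
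\end{proof}

\subsection{Exceptional radii for convolution kernels}

\begin{proposition}\label{prop:count}
If $K_1\equiv0$, then $\mathcal{S}_{\max}\setminus\mathcal{S}$ is at most countable.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Formula \eqref{eq:GG} gives $V_b^1[\bo]=\lambda_{1,b}-\frac1b\widetilde\lambda_{1,b}$ and $V_b^2[\bo]=b\widetilde\lambda_{1,b}-\lambda_{1,1}$. Their difference is
\[
W(b)\triangleq\lambda_{1,b}+\lambda_{1,1}-\big(b+\tfrac1b\big)\widetilde\lambda_{1,b},
\]
which is defined for all $b\in(0,1)$. It suffices to show that $W$ is real analytic and that $W(\frac12)>0$, for then its zeros are isolated. Put $t\triangleq2\sin\frac\eta2$ and $d\triangleq|1-be^{i\eta}|$, so that $d^2=(1-b)^2+bt^2$. One integration by parts, without boundary terms by \eqref{eq:limits}, leads to
\begin{equation}\label{eq:W}
W(b)=\int_0^{2\pi}\Big(\frac{b\,k(bt)+k(t)}{t}-(1+b^2)\frac{k(d)}{d}\Big)\sin^2\eta\,\dd\eta.
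\end{equation}

\noindent\textbf{(i)} \emph{Analyticity.} By \eqref{A1}, $k$ extends holomorphically to $\operatorname{Re}\zeta>0$, with $|k(\zeta)|\leqslant k(\operatorname{Re}\zeta)$. Let $b$ vary in a small complex disc around $b_0\in(0,1)$. Then $(1-b)^2+bt^2$ and its principal square root $d$ stay in a compact subset of the right half-plane. Since $\sin^2\eta\leqslant t^2$, the integrand in \eqref{eq:W} is holomorphic in $b$ and bounded by $C+C\,t\,k(b_0t/2)$. This bound is integrable in $\eta$ by \eqref{eq:kappa}, so $W$ is analytic near $b_0$.

\smallskip
\noindent\textbf{(ii)} \emph{Positivity at $b=\frac12$.} The function $\Phi(\xi)\triangleq\xi\,k(1/\xi)$, $\xi>0$, satisfies
\[
\Phi'(\xi)=k(1/\xi)-\xi^{-1}k'(1/\xi)>0,\qquad\Phi''(\xi)=\xi^{-3}k''(1/\xi)\geqslant0.
\]
It therefore lies above its tangent at $1/d$, and the parenthesis in \eqref{eq:W} equals
\[
b^2\Big[\Phi\big(\tfrac1{bt}\big)-\Phi\big(\tfrac1d\big)\Big]+\Big[\Phi\big(\tfrac1t\big)-\Phi\big(\tfrac1d\big)\Big]
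\geqslant\Phi'\big(\tfrac1d\big)\,G,\qquad G\triangleq\frac{1+b}{t}-\frac{1+b^2}{d}.
\]
Take $b=\frac12$. Then $G=\frac{3}{2t}-\frac{5}{4d}$ has the sign of $36d^2-25t^2=\frac{25}{2}-14d^2$, that is, the sign of $d_*-d$ with $d_*\triangleq5/\sqrt{28}$. As $\Phi'$ is nondecreasing, $\Phi'(1/d)\,G\geqslant\Phi'(1/d_*)\,G$ for every $\eta$.

It remains to integrate $G\sin^2\eta$. The expansion $d^{-2}\sin\eta=\sum_{n\geqslant1}b^{n-1}\sin(n\eta)$ shows that $\int_0^{2\pi}d^{-2}\sin^2\eta\,\dd\eta=\pi$, and so $\int_0^{2\pi}d^{-1}\sin^2\eta\,\dd\eta\leqslant\pi$ by the Cauchy--Schwarz inequality. On the other hand, $\int_0^{2\pi}t^{-1}\sin^2\eta\,\dd\eta=\int_0^{2\pi}2\sin\frac\eta2\cos^2\frac\eta2\,\dd\eta=\frac83$. Hence
\[
W\big(\tfrac12\big)\geqslant\Phi'\big(\tfrac1{d_*}\big)\Big(4-\frac{5\pi}{4}\Big)>0.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin by showing that a continuous solution of \eqref{eq:V} is regular whenever the radial derivative of the relative stream function does not vanish on its boundary.

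\begin{proposition}\label{prop:reg}
Let $\gamma>0$ and $|\Omega|\leqslant1/\gamma$. Suppose that $\br\in\mathbf{B}$ solves \eqref{eq:V} and that $|\Omega+V_b^j[\br]|\geqslant\gamma$ on $\TT$ for $j=1,2$. Then $\br\in C^{1,1}(\TT)^2$, with a norm bounded in terms of $K$, $b$ and $\gamma$ only.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Below, $C$ depends only on $K$, $b$ and $\gamma$. The $C^1$ function $\Omega I+\psi_\br(\bx(I,\theta))$ is constant on the continuous graph $I=I_j+r_j(\theta)$, where its $I$-derivative is $\Omega+V_b^j[\br]\neq0$. By the implicit function theorem, $r_j$ is of class $C^1$. With $z\triangleq z_j$ and $w\triangleq\nabla\psi_\br(z)$, we have
\[
r_j'=-\frac{w\cdot(iz)}{\Omega+|z|^{-2}\,w\cdot z},\qquad z'=\Big(i+\frac{r_j'}{|z|^2}\Big)z.
\]
Since $\|w\|\leqslant C$, it follows that $\|r_j'\|+\|z'\|\leqslant C$ for both curves. Writing $\delta_\tau f\triangleq f(\cdot+\tau)-f$ for differences in $\theta$, we also get
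\begin{equation}\label{eq:diff}
\|\delta_\tau r_j'\|+\|\delta_\tau z'\|\leqslant C|\tau|+C\|\delta_\tau w\|.
\end{equation}

We estimate $\delta_\tau w$ from \eqref{eq:GG}, which now applies. For $0<\varepsilon<c_0(I_2-I_1-2\varepsilon_0)$, split
\[
K_0=\min\{K_0,K_0(\varepsilon)\}+K_0^\varepsilon,\qquad K_0^\varepsilon\triangleq\big(K_0-K_0(\varepsilon)\big)_+.
\]
The first summand is Lipschitz. Together with $K_1$, it contributes at most $C_\varepsilon|\tau|$ to $\|\delta_\tau w\|$. The second vanishes on $[\varepsilon,\infty)$, so by \eqref{eq:chord} it does not see the other curve. Its contribution to $w$ is
\[
w_\varepsilon(\theta)=\pm i\int_{-\pi}^\pi K_0^\varepsilon\big(\ell(\theta,\eta)\big)\,z'(\theta+\eta)\,\dd\eta,\qquad
\ell(\theta,\eta)\triangleq\Big|\int_0^\eta z'(\theta+s)\,\dd s\Big|.
\]
Here $\ell\geqslant c_0|\eta|$ by \eqref{eq:chord}, and $|\delta_\tau\ell|\leqslant|\eta|\,\|\delta_\tau z'\|$. Since $K_0^\varepsilon$ and $k$ are nonincreasing, \eqref{eq:kappa} yields
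\[
\|\delta_\tau w_\varepsilon\|\leqslant C\|\delta_\tau z'\|\int_{c_0|\eta|<\varepsilon}\Big(K_0^\varepsilon(c_0|\eta|)+|\eta|\,k(c_0|\eta|)\Big)\dd\eta\leqslant C\kappa(\varepsilon)\|\delta_\tau z'\|.
\]
Thus \eqref{eq:diff} becomes
\[
\|\delta_\tau r_j'\|+\|\delta_\tau z'\|\leqslant C_\varepsilon|\tau|+C\kappa(\varepsilon)\|\delta_\tau z'\|,
\]
with $C$ independent of $\varepsilon$. By \eqref{eq:limits} we may fix $\varepsilon$ so that $C\kappa(\varepsilon)\leqslant1$. The last term, which is finite, is then absorbed, and $\|\delta_\tau r_j'\|\leqslant C_\varepsilon|\tau|$ for all $\tau$.
\end{proof}

The bifurcation argument does not require $m$ to be large. As in \cite[Theorem 4]{HXX2}, we state it for any mode satisfying the spectral conditions.

\begin{theorem}\label{thm:bif}
Assume \eqref{A1}--\eqref{A4}. Let $b\in\mathcal{S}_{\max}$ and $m\geqslant1$ be such that $\mathbf{\Delta}_{m,b}>0$, and let $\Omega_*\in\{\Omega^+_{m,b},\Omega^-_{m,b}\}$ satisfy \eqref{eq:nonres}. Let $\bv\in\RR^2$ be an eigenvector of $\mathbf{M}_m$ for $\Omega_*$. Then there are $a>0$ and a continuous curve
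\[
(-a,a)\ni s\longmapsto(\Omega(s),\br(s))\in\RR\times C^{2-\alpha}(\TT)^2,\qquad(\Omega(0),\br(0))=(\Omega_*,\bo),
\]
such that $D_{\br(s)}$ is an $m$-fold symmetric V-state with angular velocity $\Omega(s)$ and $C^{1,1}$ boundary. Moreover, $\|\br(s)-s\,\bv\cos(m\,\cdot)\|=o(s)$, so $D_{\br(s)}$ is not radial for small $s\neq0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:bif}]
Let $\mathbf{X}_m$ be the closed subspace of $C(\TT)^2$ formed by the even, $\frac{2\pi}{m}$-periodic pairs with zero mean. For $\br\in\mathbf{B}\cap\mathbf{X}_m$, set
\[
F(\Omega,\br)\triangleq\Omega\,\br+N[\br]-\frac1{2\pi}\int_\TT N[\br]\,\dd\theta.
\]
The domain $D_\br$ is invariant under complex conjugation and under the rotation of angle $\frac{2\pi}{m}$, and by \eqref{A4} so is $\psi_\br$. Hence $F$ takes values in $\mathbf{X}_m$. Its zeros solve \eqref{eq:V}, and $F(\Omega,\bo)=\bo$. By Lemma \ref{lem:C1}, $F$ is of class $C^1$, and $\partial_\Omega\partial_\br F=\mathrm{Id}$. We check the remaining hypotheses of Theorem \ref{thm:CR} for $L\triangleq\partial_\br F(\Omega_*,\bo)=\Omega_*+N'[\bo]$.

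\smallskip
\noindent\textbf{(i)} \emph{Kernel.} If $\bh_l\in\RR^2$ is the coefficient of $\cos(lm\theta)$ in $\bh\in\mathbf{X}_m$, then by \eqref{eq:symbol} the corresponding coefficient of $L\bh$ is $(\Omega_*-\mathbf{M}_{lm})\bh_l$. This matrix is invertible for $l\geqslant2$ by \eqref{eq:nonres}, and $\Omega_*$ is a simple eigenvalue of $\mathbf{M}_m$. So $\ker L$ is spanned by $\bv\cos(m\theta)$.

\smallskip
\noindent\textbf{(ii)} \emph{Range.} By \eqref{eq:DN} and \eqref{eq:nonres}, $L$ is the sum of the invertible matrix $\operatorname{diag}(\Omega_*+V_b^j[\bo])$ and a convolution with an integrable kernel. The convolution is compact, as one sees by approximating its kernel in $L^1$ by trigonometric polynomials. Thus $L$ is Fredholm of index zero, and its range has codimension one.

\smallskip
\noindent\textbf{(iii)} \emph{Transversality.} If $L\bh=\bv\cos(m\theta)$, then $(\Omega_*-\mathbf{M}_m)\bh_1=\bv$. This would produce a Jordan block of $\mathbf{M}_m$, whose eigenvalues are distinct.

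\smallskip
Theorem \ref{thm:CR} now provides a curve of zeros of $F$, continuous in $\RR\times\mathbf{X}_m$, with the stated expansion. By Lemma \ref{lem:C1}, $\Omega(s)+V_b^j[\br(s)]$ converges uniformly to $\Omega_*+V_b^j[\bo]\neq0$ as $s\to0$. After reducing $a$, Proposition \ref{prop:reg} shows that $\br(s)$ is bounded in $C^{1,1}$. In particular, each $D_{\br(s)}$ is a V-state. Finally, a curve that is continuous in $C^0$ and bounded in $C^{1,1}$ is continuous in $C^{2-\alpha}$, by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $b\in\mathcal{S}$ and $m$ large, Proposition \ref{prop:spec} allows us to apply Theorem \ref{thm:bif} at both $\Omega^+_{m,b}$ and $\Omega^-_{m,b}$. The last assertion is Proposition \ref{prop:count}.
\end{proof}

\section{Appendix}

We used the following part of \cite[Theorem 1.7]{CR}.

\begin{theorem}[Crandall--Rabinowitz]\label{thm:CR}
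Let $X,Y$ be real Banach spaces, and let $F$ map a neighborhood of $(\Omega_*,0)\in\RR\times X$ into $Y$. Suppose that $F(\Omega,0)=0$ for all $\Omega$, and that $\partial_\Omega F$, $\partial_rF$ and $\partial_\Omega\partial_rF$ exist and are continuous. Suppose also that the kernel of $L=\partial_rF(\Omega_*,0)$ is spanned by some $h_*\neq0$, and that the range of $L$ has codimension one and does not contain $\partial_\Omega\partial_rF(\Omega_*,0)h_*$. Then there are $a>0$ and continuous maps $\Omega:(-a,a)\to\RR$ and $\varphi:(-a,a)\to X$, with $\Omega(0)=\Omega_*$ and $\varphi(0)=0$, such that
\[
F\big(\Omega(s),\,s\,h_*+s\,\varphi(s)\big)=0,\qquad|s|<a.
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Bur} J. Burbea, \emph{Motions of vortex patches}, Lett. Math. Phys. \textbf{6} (1982), 1--16.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

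\bibitem{HHH} F. de la Hoz, Z. Hassainia and T. Hmidi, \emph{Doubly connected V-states for the generalized surface quasi-geostrophic equations}, Arch. Ration. Mech. Anal. \textbf{220} (2016), 1209--1281.

\bibitem{HHHM} F. de la Hoz, Z. Hassainia, T. Hmidi and J. Mateu, \emph{An analytical and numerical study of steady patches in the disc}, Anal. PDE \textbf{9} (2016), 1609--1670.

\bibitem{HHMV} F. de la Hoz, T. Hmidi, J. Mateu and J. Verdera, \emph{Doubly connected V-states for the planar Euler equations}, SIAM J. Math. Anal. \textbf{48} (2016), 1892--1928.

\bibitem{Gar} C. Garc\'ia, \emph{Survey on periodic vortex patches}, arXiv:2607.12577.

\bibitem{HMW} Z. Hassainia, N. Masmoudi and M. H. Wheeler, \emph{Global bifurcation of rotating vortex patches}, Comm. Pure Appl. Math. \textbf{73} (2020), 1933--1980.

\bibitem{Hmi} T. Hmidi, \emph{Rotating vortex patches: rigidity, bifurcation, and unified structures}, arXiv:2609.07895.

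\bibitem{HMV} T. Hmidi, J. Mateu and J. Verdera, \emph{Boundary regularity of rotating vortex patches}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 171--208.

\bibitem{HXX1} T. Hmidi, L. Xue and Z. Xue, \emph{Unified theory on V-states structures for active scalar equations}, arXiv:2312.02874.

\bibitem{HXX2} T. Hmidi, L. Xue and Z. Xue, \emph{Doubly connected V-states in geophysical models: a general framework}, Calc. Var. Partial Differential Equations \textbf{65} (2026); arXiv:2504.08143.

\bibitem{HTZ} D. Huang, J. Tong and X. Zheng, \emph{Uniformly rotating vortex patches with 90-degree corners}, arXiv:2608.13134.

\bibitem{Pol} G. P\'olya, \emph{Remarks on characteristic functions}, Proceedings of the Berkeley Symposium on Mathematical Statistics and Probability, University of California Press, 1949, 115--123.

\bibitem{Rou} E. Roulley, \emph{Vortex rigid motion in quasi-geostrophic shallow-water equations}, Asymptot. Anal. \textbf{133} (2023), 397--446.

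\bibitem{WZZ} Y. Wang, G. Zhang and M. Zhou, \emph{Boundary regularity of uniformly rotating vortex patches and an unstable elliptic free boundary problem}, arXiv:2306.03498.

\end{thebibliography}

\end{document}
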